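# Bi-Lipschitz rigidity of toric singularities in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the semigroup of the Lipschitz saturation is a complete invariant for the outer bi-Lipschitz geometry of a toric singularity together with its boundary, in any dimension and for any normalization. The boundary can be forgotten when at most one of its components meets the smooth locus. This extends the Pham–Teissier classification of branches. The bound is sharp: in every dimension $\geq 3$ we construct bi-Lipschitz equivalent toric singularities with smooth normalization, two such components, and non-isomorphic saturations.

## Introduction

A complex analytic germ $(X,0)\subset(\mathbb C^n,0)$ inherits a distance from the ambient space, called the outer metric. Pham and Teissier [PT] attached to this metric the algebra of Lipschitz meromorphic functions. It defines a germ $(X^s,0)$, the Lipschitz saturation, and the natural map $X^s\to X$ is a bi-Lipschitz homeomorphism. Germs with isomorphic saturations are therefore bi-Lipschitz equivalent. For curves the converse holds, by [PT] and the later work of Fernandes [Fe] and Neumann–Pichon [NP]. The saturation of a branch is a monomial curve, so branches are classified by saturated numerical semigroups.

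Toric singularities are the natural setting for an analogue in higher dimension. Duarte and Giles Flores [DG] showed that their saturation is toric when the normalization is smooth. Bernard, Chávez-Martínez and Giles Flores [BCG] then computed the semigroup $\Gamma^s$ of Lipschitz monomials. This leaves the question of whether the metric determines $\Gamma^s$. Some hypothesis is needed: Birbrair, Fernandes, Sampaio and Verbitsky [BFSV] found bi-Lipschitz equivalent cones over $\mathbb P^1\times\mathbb P^1$ with different multiplicities.

Here we answer this question in terms of the boundary $\partial X$, the complement of the torus. Call a component of $\partial X$ *regular* if it is not contained in the singular locus. Our main result, Theorem 4.1, states that two toric pairs $(X,\partial X)$ and $(X',\partial X')$ are bi-Lipschitz equivalent if and only if $\Gamma^s\simeq\Gamma'^s$. If $X$ has at most one regular boundary divisor, which is automatic for curves, the same holds with no condition on the boundaries. The homeomorphisms need not be subanalytic or equivariant.

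Theorem 4.3 shows that "at most one" cannot be improved in any dimension $\geq3$. It also shows that the saturation is not a bi-Lipschitz invariant of isolated toric singularities with smooth normalization. We do not classify germs with several regular divisors when the boundary is forgotten.

The proof uses the filtrations of the character lattice defined by weight vectors. In Section 1 we show, by a degree argument, that a piecewise linear homeomorphism of cones which preserves these filtrations is linear. In Section 2 we obtain such a map from a bi-Lipschitz homeomorphism which preserves the boundary. In Section 3 we do the same when one divisor is allowed to move. Section 4 contains the classification and the examples. Reading exponents from the components and loops of small balls is a known technique; see [NP], [BFN], [FHPS] and, for Brieskorn–Pham singularities, [FMS].

## 1. Lattice filtrations and the Lipschitz saturation

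Let $M$ be a lattice of rank $d\geq1$, with dual $N$. Let $A\subset M\setminus\{0\}$ be a finite set which generates the group $M$ and lies in a strongly convex cone. Put $\Gamma=\mathbb NA$, $T=\operatorname{Hom}(M,\mathbb C^*)$ and $K=\operatorname{Hom}(M,S^1)$. The toric variety $X$ is the closure of $T$ in $\mathbb C^A$, embedded by $x\mapsto(x^a)_{a\in A}$, and $\partial X=X\setminus T$. We use the maximum norm on $\mathbb C^A$. We denote by $\Gamma^s$ the semigroup of all $q\in M$ such that $x^q$ is Lipschitz on $T$ near $0$.

**Notation.** Let $\sigma=\{w\in N_{\mathbb R}\mid w(a)\geq0\text{ for all }a\in A\}$, with interior $\sigma^\circ$. Its elements are *weights*, and $w(a)$ is the *value* of $a$ at $w$. The map $\operatorname{Log}:T\to N_{\mathbb R}$ is given by $(\operatorname{Log}x)(m)=-\log|x^m|$; its fibres are the $K$-orbits. Primes refer to a second toric singularity $X'$. We write $f\asymp g$ when each of $f,g$ is bounded by a constant multiple of the other.

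**Definition 1.1.** For $w\in\sigma$ and $s\in\mathbb R$, put
$$L(w,s)=\mathbb Z\{a\in A\mid w(a)\leq s\},\qquad L^-(w,s)=\mathbb Z\{a\in A\mid w(a)<s\}.$$
We call $s$ a *level* of $w$ if these groups differ. We set $\ell_w(m)=\min\{s\geq0\mid m\in L(w,s)\}$.

The function $\ell_w(m)$ is continuous in $w$. Indeed, for $m\neq0$ it is the minimum of $\max_{a\in I}w(a)$ over the sets $I\subset A$ with $m\in\mathbb ZI$.

**Remark 1.2.** Let $s_i(w)$ be the first level at which $L(w,s)$ has rank $\geq i$. There is a basis $a_1,\dots,a_d\in A$ of $M_{\mathbb Q}$ with $w(a_i)=s_i(w)$. Hence only finitely many weights have all their levels in a given finite set.

Let $\mathcal E$ be the finite set of linear maps $\Phi:N_{\mathbb R}\to N'_{\mathbb R}$ whose transpose $\Phi^*$ sends some basis contained in $A'$ into $A$. If every level of $w'\in\sigma'$ is a level of $w$, then $w'=\Phi w$ for some $\Phi\in\mathcal E$. We fix a subdivision $\Sigma$ of $\sigma$ into finitely many $d$-dimensional polyhedral cones, in whose interiors the vectors $\Phi w$, $\Phi\in\mathcal E$, are pairwise distinct.

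For smooth normalization, the next statement is a reformulation of the main theorem of [BCG]. We give a direct proof valid in general.

**Proposition 1.3.** *An element $q\in M$ belongs to $\Gamma^s$ if and only if $\ell_w(q)\leq w(q)$ for all $w\in\sigma$.*

*Proof.* Suppose that the inequality fails. By continuity, $q\notin L(w,w(q))$ for some $w\in\sigma^\circ$. Choose $u\in K$ trivial on this group with $u^q\neq1$. If $\operatorname{Log}x=\lambda w$ and $\lambda\to\infty$, then $\|ux-x\|=o(|x^q|)$ while $|(ux)^q-x^q|\asymp|x^q|$. So $q\notin\Gamma^s$.

Conversely, let $x,y\in T$ be near $0$ with $|x^q|\geq|y^q|$, and put $\delta=\|x-y\|$. If $\delta\geq|x^q|/2$, then $|x^q-y^q|\leq4\delta$. Otherwise, the hypothesis at $\operatorname{Log}x$ gives $q=\sum k_aa$, where $k_a\in\mathbb Z$ and only elements with $|x^a|\geq|x^q|$ occur. Finitely many such expressions suffice for all $x$. For the elements which occur, $|y^a/x^a-1|\leq\delta/|x^q|<1/2$. Hence $|y^q/x^q-1|=O(\delta/|x^q|)$. ∎

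The filtrations also control Lipschitz functions which are not holomorphic.

**Lemma 1.4.** *Let $w\in\sigma$, and let $f:\operatorname{Log}^{-1}(w)\to\mathbb C^*$ be $C$-Lipschitz and homotopic to $y\mapsto y^m$. If $\min|f|>2Ce^{-s}$, then $m\in L(w,s)$.*

*Proof.* Let $G\subset K$ be the annihilator of $L(w,s)$, and let $u\in G$. Then $\|uy-y\|\leq2e^{-s}$, so $f(uy)/f(y)$ has positive real part for all $y$. Write $f(y)=y^me^{g(y)}$ with $g$ continuous. The function $\operatorname{Im}(g(uy)-g(y))$ has mean zero, so it vanishes somewhere. Therefore $\operatorname{Re}u^m>0$. A subgroup of $S^1$ contained in the open right half-plane is trivial. Hence $m$ is trivial on $G$, which means $m\in L(w,s)$. ∎

### 1.1 Piecewise linear maps and filtrations

A map on $\sigma$ is *piecewise linear* if it is linear on each cone of a finite polyhedral subdivision.

**Proposition 1.5.** *Assume $M=M'$. Let $\Psi:\sigma\to\sigma'$ be a piecewise linear homeomorphism with $L'(\Psi w,s)=L(w,s)$ for all $w$ and $s$. Then $\Psi$ is linear, and $\Psi^*$ is an automorphism of $M$ which maps $\Gamma'^s$ onto $\Gamma^s$.*

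*Proof.* Let $\Phi$ be the invertible linear map which agrees with $\Psi$ on a $d$-dimensional cone $\tau$. Take $w\in\tau$ injective on the finite set $A\cup\Phi^*A'$. At each level $s$, a single $a\in A$ and a single $a'\in A'$ enter the common filtration. Since $w(a)=s=w(\Phi^*a')$, we have $\Phi^*a'=a$. It follows that
$$\Phi^*L'(\Psi w,s)=L(w,s)\quad\text{for all }s.\tag{1}$$
The rank grows by at most one at each level. So $\Phi^*$ is an automorphism of $M$ which preserves a complete rational flag, and its eigenvalues are $\pm1$.

Let $f\in A$ define a facet $\{w(f)=0\}$ of $\sigma$. On this facet, $f\in L(w,0)=L'(\Psi w,0)$. Hence $\Psi$ maps the facet into $f^\perp\cap\partial\sigma'$. Thus $f^\perp$ spans a facet of $\sigma'$, and $\varepsilon_ff\geq0$ on $\sigma'$ for some sign $\varepsilon_f$.

For $|\eta|<1$, put $G_\eta=\mathrm{id}+\eta\Psi:\sigma\to N_{\mathbb R}$. Every linear piece of $G_\eta$ has positive determinant. In particular, $G_\eta$ is a proper homotopy over compact intervals of $\eta$. It sends $\partial\sigma$ into the union $\mathcal H$ of the facet hyperplanes of $\sigma$. So its Brouwer degree at a point $p\notin\sigma\cup\mathcal H$ equals that of $G_0$, which is zero. For generic $p$ this degree is the number of preimages, since all determinants are positive. The image of $G_\eta$ is a finite union of $d$-dimensional cones, so it lies in $\sigma$.

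Letting $\eta\to\pm1$ gives $w\pm\Psi w\in\sigma$. The same argument for $\Psi^{-1}$ gives $\Psi w\pm w\in\sigma'$. Therefore
$$|(\Psi w)(f)|\leq w(f)\leq\varepsilon_f\,(\Psi w)(f),$$
and $(\Psi w)(f)=\varepsilon_fw(f)$. The elements $f$ span $M_{\mathbb Q}$, so $\Psi$ is linear. By (1) and continuity, $\ell_w(\Psi^*m)=\ell'_{\Psi w}(m)$ for all $w$ and $m$. We conclude by Proposition 1.3. ∎

## 2. Homeomorphisms which preserve the boundary

**Proposition 2.1.** *Let $h:(X,0)\to(X',0)$ be a bi-Lipschitz homeomorphism with $h(\partial X)=\partial X'$. There is an isomorphism $\theta:M'\to M$ such that $\theta(\Gamma'^s)=\Gamma^s$ and, for each $m\in M'$, we have $|h(x)^m|\asymp|x^{\theta m}|$ on $T$ near $0$.*

*Proof.* The set $T\cap\{\|x\|<\epsilon\}$ equals $\operatorname{Log}^{-1}(\Omega)$ for a convex set $\Omega$ with $\Omega+\sigma=\Omega$. Its first homology group is $N$. We use $h_*$ to identify $N$ with $N'$, and $M$ with $M'$. Let $C$ be a Lipschitz constant for $h$ and $h^{-1}$, and put $F=\operatorname{Log}\circ h$.

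*Step 1: comparison of levels.* Let $w=\operatorname{Log}x$ and $w'=F(x)$. If $n\in N$ vanishes on $L(w,s)$, the loop $\alpha\mapsto e^{i\alpha n}x$ stays within $2e^{-s}$ of $x$. Its image stays within $2Ce^{-s}$ of $h(x)$. A coordinate $a'\in A'$ with $w'(a')<s-\log2C$ cannot wind around $0$ along this image, so $n(a')=0$. Hence $a'\in L(w,s)_{\mathbb Q}$. By symmetry, $|s_i(w)-s_i(w')|\leq\log2C$ for all $i$. Remark 1.2 now gives a constant $C_1$ with
$$\min_{\Phi\in\mathcal E}|F(x)-\Phi\operatorname{Log}x|\leq C_1.\tag{2}$$

*Step 2: a piecewise linear approximation.* For $w_1,w_2\in\Omega$, the set $F(\operatorname{Log}^{-1}[w_1,w_2])$ is connected. By (2), it is covered by $|\mathcal E|$ sets of diameter $O(1+|w_1-w_2|)$. Thus
$$|F(x_1)-F(x_2)|=O(1+|\operatorname{Log}x_1-\operatorname{Log}x_2|).\tag{3}$$
For $\tau\in\Sigma$, choose $v_\tau\in\Omega$ so deep inside $\tau$ that the vectors $\Phi w$ are more than $2C_1$ apart for $w\in v_\tau+\tau$. By connectedness, a single $\Phi_\tau$ satisfies (2) over $v_\tau+\tau$. Applying (3) over $v_\tau+\lambda w$ and $v_{\tau_1}+\lambda w$, with $\lambda\to\infty$, shows that $\Phi_\tau=\Phi_{\tau_1}$ on $\tau\cap\tau_1$. So these maps define a piecewise linear map $\Psi:\sigma\to\sigma'$, and (3) gives
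$$\operatorname{Log}h(x)=\Psi(\operatorname{Log}x)+O(1).\tag{4}$$
The map obtained in the same way from $h^{-1}$ is the inverse of $\Psi$.

*Step 3: the filtrations.* Let $w\in\sigma^\circ$, $a'\in A'$ and $s>(\Psi w)(a')$. For large $\lambda$, by (4), Lemma 1.4 applies to $h(x)^{a'}$ over $\lambda w$. It gives $a'\in L(\lambda w,\lambda s)=L(w,s)$. Hence $\ell_w\leq\ell'_{\Psi w}$. By symmetry and continuity, equality holds on $\sigma$. We conclude by Proposition 1.5 and (4), with $\theta=\Psi^*$. ∎

## 3. Homeomorphisms which move one divisor

A regular divisor need not be preserved. For example, on the product of a line with the cusp $(y^2,y^3)$, the map $(x,y)\mapsto(x+y^2,y)$ moves $\{x=0\}$. We show that such motions only occur where the filtrations split off a line.

In this section $d\geq2$, and each of $X,X'$ has exactly one regular boundary divisor. We fix a bi-Lipschitz homeomorphism $h:(X,0)\to(X',0)$ which preserves the smooth loci.

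Let $\rho\in N$ be the primitive vector of the regular divisor of $X$, and let $O$ be its dense orbit. We call $\rho(m)$ the *order* of $m$. Put $M_0=\ker\rho$ and $A_0=A\cap M_0$, and fix $m_1\in M$ of order $1$. Every orbit of codimension $\geq2$ lies in a non-regular divisor, so the smooth locus is $U=T\cup O$. Smoothness gives $\mathbb ZA_0=M_0$ and an isomorphism
$$U\simeq\operatorname{Hom}(M_0,\mathbb C^*)\times\mathbb C,\qquad x\mapsto(x|_{M_0},x^{m_1}).$$
Near $0$ we have $H_1(U)=N/\mathbb Z\rho$. We use $h$ to identify $M_0$ with $M_0'$.

### 3.1 A criterion for splitting

For $w\in N_{\mathbb R}$, put $\bar w=w|_{M_0}$ and $t(w)=\min_{a\in A\setminus A_0}w(a)$. The map $w\mapsto(\bar w,t(w))$ is a homeomorphism onto $\operatorname{Hom}(M_0,\mathbb R)\times\mathbb R$, and we use it as a system of coordinates. Let $\hat\sigma$ be $\sigma^\circ$ together with the pairs $(\bar w,\infty)$, $w\in\sigma^\circ$. At such a pair, the elements of $A\setminus A_0$ have value $\infty$.

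**Definition 3.1.** Let $w\in\hat\sigma$.

- A level $s$ is *hidden* if $\rho$ vanishes on $L^-(w,s)$ and induces an isomorphism $L(w,s)/L^-(w,s)\to\mathbb Z$. This forces $s=t(w)$. We denote by $\operatorname{Vis}(w)$ the set of levels which are not hidden.
- We put $V(w,s)=(L(w,s)\cap M_0)_{\mathbb Q}$.
- The weight $w$ is *split* if $t(w)=\infty$, or if there is $a\in A$ of order $1$ such that $A_0\cup\{a\}$ and $A$ define the same filtration at $w$. A set of weights is split if all its elements are.

Let $L_0(\bar w,s)$ be the filtration defined by $A_0$. For split $w$ we have
$$L(w,s)=L_0(\bar w,s)\ \text{ if }s<t(w),\qquad L(w,s)=L_0(\bar w,s)\oplus\mathbb Za\ \text{ if }s\geq t(w).\tag{5}$$
Thus, for split weights, $\operatorname{Vis}(w)$ is the set of levels of $L_0$. Both $\operatorname{Vis}(w)$ and $V(w,s)$ then depend only on $\bar w$, and $\operatorname{Vis}(w)$ determines $\bar w$ up to finitely many choices.

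Split weights form a closed subset of $\sigma^\circ$, by continuity of $\ell$. If $w$ is split and $\kappa\geq0$, then $w+\kappa\rho$ is split with the same $a$, and $t(w+\kappa\rho)=t(w)+\kappa$.

For $s>0$, let $P(w,s)$ be the set of $v\in\hat\sigma$ such that $t(v)>s$ and, for $c\in A_0$,
$$v(c)=w(c)\ \text{ if }w(c)\leq s,\qquad v(c)>s\ \text{ otherwise.}$$
This set depends only on $\bar w$ and $s$, and it decreases with $s$. If $v\in P(w,s)$, then $P(v,s)=P(w,s)$.

**Lemma 3.2.** *Let $P=P(w,s)$. Suppose that each $v\in P\cap\sigma^\circ$ is a limit of weights $v_j\in P\setminus\{v\}$ with $t(v_j)\geq t(v)$ and $\operatorname{Vis}(v_j)=\operatorname{Vis}(v)$. Then $P$ is split.*

*Proof.* By Remark 1.2, $t(v_j)>t(v)$ for large $j$. Let $W\subset(M_0)_{\mathbb Q}$ be the span of $\{c\in A_0\mid w(c)\leq s\}$. Then $P\cap\sigma^\circ$ is open in an affine space with direction $W^\perp$. Call $v$ *generic* if $v(m)\neq0$ for all $m\in M_{\mathbb Q}\setminus W$. It suffices to show that generic weights are split.

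*Step 1. For every $v\in P\cap\sigma^\circ$, the elements of $A\setminus A_0$ of value $t(v)$ have order $1$ and are congruent modulo $L^-(v,t(v))$.*

Put $u=v-\epsilon\rho\in P$, with $\epsilon>0$ small. The elements of value $t(u)$ at $u$ are those of maximal order among the elements in question. None lies in $A_0$, so $t(u)$ is not a level of the approximating weights $u_j$. It is therefore a hidden level of $u$. This forces the maximal order to be $1$ and gives the congruences, since $L^-(u,t(u))=L^-(v,t(v))$.

For generic $v$, fix one of these elements $a$. Call $b\in A$ *extra* if it is not in the group generated by the elements of $A_0\cup\{a\}$ of value $\leq v(b)$. Extra elements lie outside $A_0$ and have value $>t(v)$. If there are none, $v$ is split.

*Step 2. For generic $v$, an extra element $b$ of least value is not in $L^-(v,v(b))_{\mathbb Q}$.*

Otherwise $b=\rho(b)a+\sum q_ic_i$ with $q_i\in\mathbb Q$ and $c_i\in A_0$, where $v(b)$ and the $v(c_i)$ are levels different from $t(v)$. Elements with equal values at $v$ are congruent modulo $W$, so they have equal values at $v_j$. The equality $\operatorname{Vis}(v_j)=\operatorname{Vis}(v)$ then forces $v_j-v$ to vanish on $b$ and on the $c_i$ for large $j$. Hence it vanishes on $a$, contradicting $t(v_j)>t(v)$.

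*Step 3. A maximal counterexample.*

For generic $v$ and $r\geq t(v)$, put $H=L(v,r)_{\mathbb Q}$. For $u\in v+H^\perp$, let $\mu_0(u)$ and $\mu_1(u)$ be the minima of $u$ on $A_0\setminus H$ and on $A\setminus(A_0\cup H)$ respectively, with $\min\emptyset=\infty$. Put
$$\mu=\min(\mu_0,\mu_1),\qquad Q=\{u\in v+H^\perp\mid\mu(u)\geq r\}\subset P.$$
The function $t$ is constant on $Q$. Call $(v,r)$ *clean* if $v$ has no extra element of value $\leq r$ and $\mu_1>r$ on $Q$. By Step 1, applied at the points of $Q$, the pair $(v,t(v))$ is clean.

Suppose that the lemma fails. Choose a clean pair with $v$ not split and $\dim H$ maximal. Step 2 gives $H\neq M_{\mathbb Q}$. Put
$$r_*=\inf\{\mu_1(u)\mid u\in Q,\ \mu_1(u)\leq\mu_0(u)\}.$$
If finite, this infimum is attained, since the data are polyhedral. Hence $r_*>r$.

Let $u\in Q$ be generic with $r<\mu(u)<r_*$. We claim that $(u,\mu(u))$ is clean. Its polyhedron lies in $Q\cap\{\mu=\mu(u)\}$, where $\mu_1>\mu(u)$ by definition of $r_*$. If $u$ had an extra element of value $\leq\mu(u)$, a least one would lie in $H$ and have value $>r$, contradicting Step 2. This proves the claim. By maximality of $\dim H$, every such $u$ is split.

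Since $\mu(v)>r$ and $v$ is not split, $r_*$ is finite. Let $u_0$ attain it, with $u_0(b)=r_*$ and $b\in A\setminus(A_0\cup H)$. The point $u_0$ is interior to $Q$ in $v+H^\perp$. Decreasing the value of $b$ shows that $u_0$ is a limit of generic points with $r<\mu<r_*$. So $u_0$ is split.

Let $c_1,c_2,\dots$ be the elements of $A_0\setminus H$ of value $r_*$ at $u_0$. Since $u_0$ is split,
$$b=\sum k_ic_i+n_1,\qquad k_i\in\mathbb Z,\ n_1\in H.$$
On the other hand, $u_0$ is a local minimum of $u(b)$ on $v+H^\perp$ under the constraints $u(c_i-b)\geq0$. By Farkas' lemma, $b$ is congruent modulo $H$ to a nonnegative rational combination of the $c_i-b$. This combination is nonzero because $b\notin H$. Therefore
$$b=\sum\kappa_ic_i+n_2,\qquad\kappa_i\in\mathbb Q,\ n_2\in H,\qquad0<\kappa:=\sum\kappa_i<1.$$
Put $k=\sum k_i$. Evaluating at $u_0$ gives $v(n_1)=(1-k)r_*$ and $v(n_2)=(1-\kappa)r_*$. Thus $v$ vanishes on $n=(1-\kappa)n_1-(1-k)n_2$. By genericity $n\in W$, so $0=\rho(n)=(k-\kappa)\rho(b)$. This is impossible, because $k$ is an integer and $\rho(b)>0$. ∎

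### 3.2 The topology of small balls

Fix a sequence $\lambda_k\to\infty$ and a nonprincipal ultrafilter on $\mathbb N$. Limits, and statements about the terms of a sequence, are taken along the ultrafilter. For a sequence $z$ of complex numbers, put $\nu(z)=\lim-\lambda_k^{-1}\log|z_k|$.

In this subsection a *point* is a sequence $x=(x_k)$ in $U$ with $\nu(\|x\|)>0$. Its *weight* is the function $w_x(a)=\nu(x^a)$ on $A$, and it defines $L$, $L^-$ and $V$ as before. We call $x$ *admissible* if $w_x$ is finite on $A_0$. In that case $w_x\in\hat\sigma$. Equivalently, $V(w_x,s)=(M_0)_{\mathbb Q}$ for large $s$.

A *path*, *loop* or *disc* is a sequence of continuous maps $\gamma_k$ of that kind. Its points are the sequences $(\gamma_k(\alpha_k))$, and it lies in a set if all its points do. By the intermediate value theorem, if $\nu(y^m)$ takes finitely many values as $y$ runs over these points, it is constant.

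For $0<s<\infty$, consider the balls
$$B(x,s)=\{y\mid\nu(\|y-x\|)\geq s\},\qquad B^\circ(x,s)=\{y\mid\nu(\|y-x\|)>s\}.$$
The map $h$ sends them onto the corresponding balls around $hx$. On $B(x,s)$, values $<s$ are constant and the others remain $\geq s$. On $B^\circ(x,s)$, values $\leq s$ are constant and the others remain $>s$. We will use the following estimates, valid for $0\leq\eta\leq1$:
$$|e^{\eta\xi}|\leq\max(1,|e^\xi|)\ \text{ for all }\xi\in\mathbb C,\qquad|e^{\eta\xi}-1|\leq2|e^\xi-1|\ \text{ for small }\xi.\tag{6}$$

**Lemma 3.3.** *We have $V(w_x,s)=V'(w_{hx},s)$ for all $s$. If $x$ is admissible, then so is $hx$, and $\operatorname{Vis}(w_x)=\operatorname{Vis}(w_{hx})$.*

*Proof.* Write $L=L(w_x,s)$ and $L^-=L^-(w_x,s)$. Let $(B,\Lambda)$ be either $(B(x,s),L^-)$ or $(B^\circ(x,s),L)$, and put $\tilde\Lambda=\Lambda_{\mathbb Q}\cap M$. Either $\Lambda\subset M_0$, or all points of $B$ lie in $T$. So the characters in $\tilde\Lambda$ are defined and nonzero on $B$. For $m\in\Lambda$ and $y\in B$, we have $y^m/x^m\to1$.

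In particular, characters in $\Lambda$ do not wind along loops in $B$. Conversely, $B$ contains the loop $e^{i\alpha n}x$ for each $n\in\Lambda^\perp\subset N$. Hence the classes in $N/\mathbb Z\rho$ represented by loops in $B$ form the image of $\Lambda^\perp$. Taking annihilators proves the assertions about $V$ and admissibility.

Each $y\in B$ defines a character $m\mapsto\lim y^m/x^m$ of the finite group $\tilde\Lambda/\Lambda$. This character is constant along paths, and every character is obtained from some $ux$ with $u\in K$. Suppose that $y$ and $y_1$ define the same character. After moving them by at most $e^{-\lambda_k^2}$, we may assume that they lie in $T$. Since $\tilde\Lambda$ is a direct summand of $M$, we can write $y_1=y\exp\xi$ with $\xi_k\in N_{\mathbb C}$ tending to zero on $\tilde\Lambda$. By (6), the path $y\exp(\eta\xi)$ lies in $B$. Thus the path components of $B$ are the characters of $\tilde\Lambda/\Lambda$.

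It follows that the inclusion $B^\circ(x,s)\subset B(x,s)$ is bijective on components exactly when $L/L^-\to\tilde L/\tilde L^-$ is an isomorphism. It preserves the set of loop classes exactly when $(L^-)^\perp\subset L^\perp+\mathbb Z\rho$. If $L\neq L^-$, these two conditions together say that $L/L^-$ is free, that $\rho\in(L^-)^\perp$, and that $\rho$ generates the dual of $L/L^-$. In other words, $s$ is hidden. So $s\in\operatorname{Vis}(w_x)$ if and only if one of the two conditions fails, and $h$ preserves this property. ∎

Call a loop or disc *$s$-steady* if its points are admissible and have the same $\operatorname{Vis}$ and the same $V(\cdot,s)$. By Lemma 3.3, $h$ preserves this property. Moreover,
$$\text{on an $s$-steady loop or disc in $B(x,s)$, the restriction of the weight to $V(\cdot,s)$ is constant.}\tag{7}$$
Indeed, at each point this space lies in the span of elements of $A$ whose values belong to the finite set $w_x(A)\cup\{s\}$.

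**Lemma 3.4.** *Let $\gamma\subset B(x,s)$ be an $s$-steady loop based at $x$ and null-homologous in $U$. Suppose that $t(w_x)<s$ or that $P(w_x,s)$ is split. Then $\gamma$ bounds an $s$-steady disc in $B(x,s)$ on which $\bar w$ is constant.*

*Proof.* Suppose first that $t(w_x)<s$. Then $t$ is constant on the ball, so the weight is constant on $\gamma$ by Remark 1.2. Some character of positive order does not wind along $\gamma$, so $\gamma$ is null-homologous in $T$. Write $\gamma(\alpha)=x\exp\xi(\alpha)$, with $\xi$ a loop in $N_{\mathbb C}$ based at $0$. The disc $x\exp(\eta\xi(\alpha))$ has constant weight and lies in $B(x,s)$ by (6).

Suppose now that $t(w_x)\geq s$. By (7), the weights on $\gamma$ lie in the closure of $P(w_x,s)$, so they are split. As $\operatorname{Vis}$ is constant on $\gamma$, so is $\bar w$. In the product coordinates of $U$, write $\gamma=(x|_{M_0}\exp\xi,\ z)$, with $\xi$ a loop based at $0$. Consider the disc
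$$\big(x|_{M_0}\exp(\eta\xi(\alpha)),\ \ \eta z(\alpha)+(1-\eta)z(0)\big).$$
On it $\bar w$ is constant and $t\geq s$. Its weights are therefore split, and it is $s$-steady. It lies in $B(x,s)$ by (6). ∎

**Lemma 3.5.** *Let $x$ be admissible, $w=w_x$, $w'=w_{hx}$ and $0<s<t(w)$. If $t(w')\leq s$ or $P(w',s)$ is split, then $P(w,s)$ is split.*

*Proof.* Let $v\in P(w,s)\cap\sigma^\circ$ and $r=t(v)$. Define a point $y$ by
$$y^m=x^me^{-\lambda_k(v(m)-w(m))}\quad(m\in M_0),\qquad y^{m_1}=e^{-\lambda_kv(m_1)}.$$
It has weight $v$ and lies in $B^\circ(x,s)$. The loop $\gamma=e^{i\alpha\rho}y$ is $r$-steady, lies in $B(y,r)$, and is null-homologous in $U$.

If $t(w')\leq s$, then $t(w_{hy})=t(w')<r$. Otherwise $P(w_{hy},r)\subset P(w',s)$ is split. In both cases Lemma 3.4 applies to $h\gamma$. So $\gamma$ bounds an $r$-steady disc $\Delta\subset B(y,r)$.

Since $\rho\neq0$ in $H_1(T)$, the disc $\Delta_k$ meets $O$. Follow a path in $\Delta_k$ from $y_k$ until it first meets $O$. Along this path $\operatorname{Log}$ is unbounded. So for each $j\geq1$ the path contains a point where $|\operatorname{Log}-\operatorname{Log}y_k|=\lambda_k/j$. These points define weights $v_j\in P(w,s)$ with $|v_j-v|=1/j$, $t(v_j)\geq r$ and $\operatorname{Vis}(v_j)=\operatorname{Vis}(v)$. We conclude by Lemma 3.2. ∎

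**Proposition 3.6.** *Let $x$ be admissible, $w=w_x$ and $w'=w_{hx}$. If $t(w)\neq t(w')$ and $s$ is the smaller of the two, then $P(w,s)$ and $P(w',s)$ are split.*

*Proof.* By symmetry, assume $s=t(w)$. Lemma 3.5 for $h^{-1}$ shows that $P(w',s)$ is split. By Lemma 3.4, the loop $e^{i\alpha\rho}x$ bounds an $s$-steady disc $\Delta\subset B(x,s)$ such that $\bar w'$ is constant on $h\Delta$. This disc contains a point $y$ lying in $O$. We have $t(w_y)=\infty$ and $P(w_{hy},s)=P(w',s)$. So $P(w_y,s)$ is split by Lemma 3.5.

By (7), $w$ and $w_y$ agree on $V(w,s)=V(w_y,s)$. This space contains every $c\in A_0$ of value $\leq s$ at either weight. Hence $P(w,s)=P(w_y,s)$. ∎

### 3.3 The induced map of cones

**Proposition 3.7.** *Under the hypotheses of this section, $\Gamma^s\simeq\Gamma'^s$.*

*Proof. Step 1: construction of $\Psi$.* For $x\in T$ near $0$, define $F(x)\in N'_{\mathbb R}$ by
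$$F(x)(m)=-\log|h(x)^m|\quad(m\in M'_0),\qquad t(F(x))=t(\operatorname{Log}x).$$
The map $F$ is continuous. Let $(x_k)$ have weight $w\in\sigma^\circ$, and put $w'=w_{hx}$. Then $F(x_k)/\lambda_k\to(\bar w',t(w))$. Either this limit equals $w'$, or both are split by Proposition 3.6. In either case it has the same $\operatorname{Vis}$ as $w'$, hence as $w$. So it has the same levels as $w$, and it belongs to the finite set $\mathcal Ew$.

This holds for every choice of $(\lambda_k)$ and of the ultrafilter. Consequently, on the decreasing connected sets
$$\{(x,\lambda)\mid\lambda\geq n,\ |\lambda^{-1}\operatorname{Log}x-w|<1/n\},$$
the function $F(x)/\lambda$ converges uniformly, as $n\to\infty$, to a single element $\Psi w\in\mathcal Ew$. This also proves that $\Psi:\sigma^\circ\to\sigma'^\circ$ is continuous. It is therefore linear inside each cone of $\Sigma$, and it extends to a piecewise linear map on $\sigma$. It preserves $t$ and $\operatorname{Vis}$. Let $\Psi'$ be the map obtained from $h^{-1}$.

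*Step 2: the split region.* Put $\beta(w)=\inf\{s>0\mid P(w,s)\text{ is split}\}\in[0,\infty]$. This depends only on $\bar w$, and weights with $t\geq\beta$ are split.

If $t(w)>\beta(w)$, then $t(\Psi w)\geq\beta(\Psi w)$. This follows from Proposition 3.6 when $t(w')\neq t(w)$, and from Lemma 3.5 for $h^{-1}$ otherwise.

Now let $w_0\in\sigma^\circ$ satisfy $t(w_0)\geq\beta(w_0)$. For $\kappa>0$, the weights $\Psi(w_0+\kappa\rho)$ are split and have the same $\operatorname{Vis}$. Their restriction to $M_0'$ is therefore constant. Since $\Psi$ is continuous and preserves $t$, we obtain
$$t(\Psi w_0)\geq\beta(\Psi w_0),\qquad\Psi(w_0+\kappa\rho)=\Psi w_0+\kappa\rho'\quad(\kappa\geq0).\tag{8}$$

*Step 3: identification of the lattices.* Put $t_0(w)=\min_{c\in A_0}w(c)$ and
$$R=\{w\in\sigma^\circ\mid t(w)<\max(\beta(w),t_0(w))\}.$$
The set $R$ is path connected, because decreasing $t$ leads into the connected open set $\{t<t_0\}$.

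Every point $x$ of weight $w\in R$ satisfies $t(w')=t(w)$, that is, $w'=\Psi w$. Indeed, suppose not. Proposition 3.6 gives $\beta(w)\leq t(w)$, so $t(w)<t_0(w)$. It also shows that $w$ and $w'$ are split, so $t_0(w)=\min\operatorname{Vis}(w)=t_0(w')$. But $\|hx\|\asymp\|x\|$ gives $\min(t(w),t_0(w))=\min(t(w'),t_0(w'))$. This forces $t(w')=t(w)$, a contradiction.

It follows that for each compact $C\subset R$, we have $h(\operatorname{Log}^{-1}(\lambda C))\subset T'$ for all large $\lambda$. Restricting $h$ to the $K$-orbit over $\lambda w$ and taking $H^1$ defines a homomorphism $\phi:M'\to M$. By connectedness, $\phi$ is independent of $w\in R$ and of large $\lambda$. It extends the identification $M_0'=M_0$. Define $\phi'$ from $h^{-1}$ in the same way.

Choose $w$ injective on $A$ with $t(w)<t_0(w)$. Then $V(w,t(w))=0$, so Lemma 3.3 gives $t(\Psi w)<t_0(\Psi w)$. Thus $\Psi w$ is interior to $R'$. For large $\lambda$, the image of the orbit over $\lambda w$ lies over $\lambda C'$, where $C'\subset R'$ is a small ball around $\Psi w$. Hence $\phi\phi'=\mathrm{id}$. We identify $M'$ with $M$ by $\phi$.

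*Step 4: the filtrations.* For $w\in R$, we have
$$\Psi'\Psi w=w,\qquad L'(\Psi w,s)\subset L(w,s)\quad\text{for all }s.\tag{9}$$
The equality follows from $w'=\Psi w$. The inclusion follows from Lemma 1.4, as in Step 3 of Proposition 2.1, with an error $o(\lambda)$ in place of $O(1)$. By continuity of $\ell$, (9) holds on the closure $\bar R$.

Every other $w\in\sigma^\circ$ has the form $w_0+\kappa\rho$, with $\kappa>0$, $w_0\in\bar R\cap\sigma^\circ$ and $t(w_0)\geq\beta(w_0)$. Applying (8) to $\Psi$ and $\Psi'$ gives $\Psi'\Psi w=w$. By (5), the filtration at $w$ is obtained from the one at $w_0$ by intersecting with $M_0$ for $s<t(w)$. By (8), the same rule relates the filtrations at $\Psi w$ and $\Psi w_0$. So (9) holds on $\sigma^\circ$, and then on $\sigma$.

By symmetry, $\Psi$ is a homeomorphism and the inclusions are equalities. We conclude by Proposition 1.5. ∎

## 4. Bi-Lipschitz classification of toric singularities

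We use the Lipschitz regularity theorem of Sampaio [Sa, Theorem 4.2], proved in [BFLS] for subanalytic maps: *a complex analytic germ which is bi-Lipschitz homeomorphic to a germ of Euclidean space, for the outer metric, is smooth.*

**Theorem 4.1.** *Let $(X,0)$ and $(X',0)$ be toric singularities with semigroups $\Gamma$ and $\Gamma'$. The following are equivalent:*

1. *The semigroups $\Gamma^s$ and $\Gamma'^s$ are isomorphic.*
2. *There is an outer bi-Lipschitz homeomorphism $(X,0)\to(X',0)$ which maps $\partial X$ onto $\partial X'$.*

*If $X$ has at most one regular boundary divisor, they are also equivalent to:*

3. *The saturations $(X^s,0)$ and $(X'^s,0)$ are analytically isomorphic.*
4. *The germs $(X,0)$ and $(X',0)$ are outer bi-Lipschitz homeomorphic.*

*Proof.* An isomorphism $\Gamma'^s\to\Gamma^s$ extends to the lattices, and so gives a monomial isomorphism $T\to T'$. The coordinates of this map and of its inverse are Lipschitz near $0$ and tend to $0$ there. It therefore extends to a bimeromorphic bi-Lipschitz homeomorphism of germs which preserves the boundary. Thus 1 implies 2 and 3. Proposition 2.1 shows that 2 implies 1. Also 3 implies 4, since saturation maps are bi-Lipschitz.

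Assume 4, and that $X$ has at most one regular divisor. If $d=1$, the boundaries are the origins and 2 holds. Let $d\geq2$. By the regularity theorem, the homeomorphism preserves the smooth loci. Near $0$, the first homology group of the smooth locus is the quotient of $N$ by the meridians of the regular divisors. These meridians are primitive vectors of distinct rays of $\sigma$, so any two are linearly independent. The group therefore has rank $d$ exactly when there is no regular divisor, and rank $d-1$ exactly when there is one. Hence $X$ and $X'$ have the same number of regular divisors.

If this number is $0$, the boundaries are the singular loci and 2 holds. If it is $1$, Proposition 3.7 gives 1. ∎

**Corollary 4.2.** *Suppose that two toric singularities are bi-Lipschitz homeomorphic, and that either the homeomorphism preserves the boundaries or one of the germs has at most one regular divisor. Then they have isomorphic normalizations and the same multiplicity. If both have normalization $\mathbb C^d$, then $\Gamma^s$ and $\Gamma'^s$ differ by a permutation of the coordinates of $\mathbb N^d$.*

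*Proof.* The saturations are isomorphic, and saturation preserves the normalization and the multiplicity [DG, Remark 1.2]. In the last case, an isomorphism $\Gamma^s\to\Gamma'^s$ extends to an automorphism of $\mathbb N^d$. ∎

For smooth normalization, the algorithm of [BCG] therefore decides bi-Lipschitz equivalence in the situations covered by Theorem 4.1.

### 4.1 Germs with several regular divisors

**Theorem 4.3.** *Let $d\geq3$ and $2\leq r\leq d$. There are two toric singularities with normalization $\mathbb C^d$, each with exactly $r$ regular boundary divisors, which are outer bi-Lipschitz homeomorphic and whose saturations are not analytically isomorphic. For $r=d$ they are isolated singularities.*

*Proof.* Write $p=(x,y,z)\in\mathbb C^d$, with $z=(z_1,\dots,z_{d-2})$ and Euclidean norm $|p|$. Let $\mathfrak m$ be the maximal ideal, and put $\pi=(z_1\cdots z_{d-r})^2$. Consider the monomial ideals
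$$J=(y,z)\,(xz,x^2,xy,y^2),\qquad J'=(y,z)\,(yz,x^2,xy,y^2),$$
$$I=\pi(J+\mathfrak m^5),\qquad I'=\pi(J'+\mathfrak m^5),$$
where $z$ stands for all the $z_i$. Let $A$ consist of the quadratic monomials and the minimal generators of $I$, and define $A'$ likewise. These generators have odd degree $\geq3$, so both normalizations are $\mathbb C^d$.

A coordinate hyperplane gives a regular divisor exactly when some odd generator does not involve that coordinate. This happens exactly when the coordinate does not divide $\pi$, so there are $r$ regular divisors. For $r=d$, both semigroups contain all monomials of degree $\geq4$, so the singularities are isolated.

*The metrics.* Let $\delta(p,q)$ be the distance between the images of $p$ and $q$ in $X$. Let $|I|(p)$ be the largest modulus at $p$ of a generator of $I$. We claim that, near $0$,
$$\delta(p,q)\asymp|p-q|\,|p+q|+|I|(p)\,\frac{|p-q|}{|p|+|q|}.\tag{10}$$
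The quadratic monomials contribute the first term. If $|p-q|\leq|p+q|$, this term dominates both the second term and the contribution of the odd generators. Otherwise $|p-q|\asymp|p|+|q|$, and each odd generator $b$ satisfies $p^b-q^b=2p^b+O(|p-q|\,|p+q|)$. This proves (10), and the same formula holds for $I'$.

Choose a smooth function $\vartheta$ on $[0,1]$, equal to $0$ on $[0,1/3]$ and to a right angle on $[2/3,1]$. Let $g$ fix $z$ and act on $(x,y)$ by the real rotation matrix of angle $\vartheta(|z|/|p|)$. It is the radial extension of a diffeomorphism of the sphere, so it is bi-Lipschitz. It is odd and preserves $|p|$. Hence $|g(p)\pm g(q)|\asymp|p\pm q|$.

We also have $|J'|(g(p))\asymp|J|(p)$, as one checks in three regions.

- If $|z|\leq|p|/3$, then $g(p)=p$, and the second factors of $J$ and $J'$ both have size $\asymp|p|^2$.
- If $|z|\geq2|p|/3$, the first factors have size $\asymp|p|$, and $g(p)=(-y,x,z)$ exchanges the second factors.
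- In between, both sides are $\asymp|p|^3$.

Thus $|I'|\circ g\asymp|I|$. By (10), $g$ descends to a bi-Lipschitz homeomorphism $(X,0)\to(X',0)$.

*The saturations.* An isomorphism of the saturations extends to an automorphism of $\mathbb C\{p\}$. Its linear part identifies their spaces of initial forms of degree $n=3+\deg\pi$. Averaging over $K$, which acts by isometries, shows that every monomial of a Lipschitz series is Lipschitz. So these spaces are spanned by the monomials of degree $n$ in $\Gamma^s$ and $\Gamma'^s$.

By Proposition 1.3, an odd monomial of $\Gamma^s$ lies in the Newton polyhedron of $I$. In degree $n$, it is therefore $\pi$ times a monomial in the convex hull of the cubic generators of $J$. These generators are exactly the cubic monomials with $\deg_x\leq2$ and $2\deg_x+\deg_y\geq2$. For $J'$ the conditions are $\deg_x\leq2$ and $\deg_x+2\deg_y\geq2$. Hence the two spaces are $\pi J_3$ and $\pi J'_3$, where the subscript denotes the cubic part.

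After removing the greatest common divisor $\pi$, we would obtain a projective equivalence between the subschemes of $\mathbb P^{d-1}$ defined by $J$ and $J'$. Each consists of the point $[1:0:\dots:0]$ and a disjoint non-reduced component, namely $\{x=y^2=0\}$ for $J$ and $\{y=x^2=0\}$ for $J'$. The unique hyperplane containing that component passes through the point for $J'$, but not for $J$. So there is no such equivalence. ∎

**Example 4.4.** For $d=r=3$, the two semigroups are obtained from $\mathbb N^3$ by removing the monomials
$$x,\ y,\ z,\ x^3,\ z^3,\ yz^2\qquad\text{and}\qquad x,\ y,\ z,\ x^3,\ z^3,\ xz^2$$
respectively. Both are Lipschitz saturated, and the corresponding threefold germs are bi-Lipschitz homeomorphic. By Theorem 4.1, no bi-Lipschitz homeomorphism between them preserves the boundary.

## References

[BCG] F. Bernard, E. Chávez-Martínez, A. E. Giles Flores, *Lipschitz saturation of toric singularities in any dimension*, arXiv:2604.03164.

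[BFLS] L. Birbrair, A. Fernandes, D. T. Lê, J. E. Sampaio, *Lipschitz regular complex algebraic sets are smooth*, Proc. Amer. Math. Soc. 144 (2016).

[BFN] L. Birbrair, A. Fernandes, W. D. Neumann, *Bi-Lipschitz geometry of weighted homogeneous surface singularities*, Math. Ann. 342 (2008).

[BFSV] L. Birbrair, A. Fernandes, J. E. Sampaio, M. Verbitsky, *Multiplicity of singularities is not a bi-Lipschitz invariant*, Math. Ann. 377 (2020).

[DG] D. Duarte, A. E. Giles Flores, *On the Lipschitz saturation of toric singularities*, arXiv:2310.03216.

[Fe] A. Fernandes, *Topological equivalence of complex curves and bi-Lipschitz homeomorphisms*, Michigan Math. J. 51 (2003).

[FHPS] J. Fernández de Bobadilla, S. Heinze, M. Pe Pereira, J. E. Sampaio, *Moderately discontinuous homology*, arXiv:1910.12552.

[FMS] A. Fernandes, D. L. Medeiros, J. E. Sampaio, *The weights of Brieskorn–Pham singularities are abstract bi-Lipschitz invariants*, arXiv:2612.17798.

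[NP] W. D. Neumann, A. Pichon, *Lipschitz geometry of complex curves*, J. Singul. 10 (2014).

[PT] F. Pham, B. Teissier, *Fractions lipschitziennes d'une algèbre analytique complexe et saturation de Zariski*, École Polytechnique, 1969; English translation in Lecture Notes in Math. 2280, Springer, 2020.

[Sa] J. E. Sampaio, *Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones*, Selecta Math. 22 (2016).
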